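\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand\sA{{\mathcal A}}
\newcommand\sB{{\mathcal B}}
\newcommand\sO{{\mathcal O}}
\newcommand\sP{{\mathcal P}}
\newcommand\sW{{\mathcal W}}
\newcommand\sX{{\mathcal X}}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\title[Global Deformations of Projective Bundles]{On Global Deformations\\ of Projective Bundles over Curves}
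\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a compact complex manifold which is deformation equivalent to a projective bundle over a curve is a projective bundle over a curve or over a projective space. No K\"ahler hypothesis is made. We also show that a smooth limit of $(\bP_1)^n$ is an iterated $\bP_1$-bundle.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A \emph{family} is a proper holomorphic submersion $\pi:\sX\to\Delta$ onto a disc with connected fibres $X_t$. Two compact complex manifolds are \emph{deformation equivalent}, or \emph{global deformations} of each other, if they can be joined by a finite chain of families. By Hironaka's example \cite{Hi62}, a global deformation of a projective manifold need not be K\"ahler. Effective curves on it may then be homologous to zero, and the theory of minimal rational curves is not available.

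There are two classical rational manifolds whose global deformations are known in every dimension.
\begin{itemize}
\item A global deformation of $\bP_n$ is $\bP_n$. This is Siu's answer \cite{Siu89} to a question of Kodaira and Spencer.
\item The same holds for the quadric of dimension $n\geq 3$, by Hwang \cite{Hw95}.
\end{itemize}
The rigidity theorem of Hwang and Mok \cite{HM98} for the other irreducible Hermitian symmetric spaces assumes that the limit is K\"ahler.

The first case with $b_2=2$ is that of $\bP_r$-bundles over a curve. For $r=1$ the classification of surfaces applies, so let $r\geq 2$. The study of deformations of $\bP_r$-bundles over $\bP_1$ goes back to Brieskorn \cite{Br65}. Nakamura \cite{Na98} treated their global deformations in dimension three. In arbitrary dimension, Schrack \cite{Sch16} showed that a \emph{projective} global deformation of such a bundle is a projective bundle over some projective space.

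Here we remove the projectivity assumption, in all dimensions and for base curves of any genus. Treating the cases $g\geq 1$ (Theorem \ref{irrational}) and $g=0$ (Theorem \ref{rational}) separately, we obtain

\begin{theorem*}
Let $E$ be a vector bundle of rank $r+1\geq 3$ and degree $d$ on a compact Riemann surface of genus $g$. Let $X$ be a compact complex manifold which is deformation equivalent to $\bP(E)$. Then one of the following holds.
\begin{enumerate}
\item $X\simeq\bP(E')$, where $E'$ has rank $r+1$ and degree $d$ on a curve of genus $g$.
\item $g=0$, $d\equiv 0 \bmod (r+1)$, and $X\simeq \bP(V)$, where $V$ is a bundle of rank two on $\bP_r$ with $c_1(V)=c_2(V)=0$.
\end{enumerate}
In particular, $X$ is projective.
\end{theorem*}

It is classical that the manifolds in (1) are all deformation equivalent. So the theorem determines every deformation class completely, except that of $\bP_1\times\bP_r$. The same method shows that a smooth limit of $(\bP_1)^n$ is an iterated $\bP_1$-bundle (Theorem \ref{lines}).

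As in the work of Siu and Hwang, we pass to limits of vector fields. We use vector fields twisted by a line bundle, as in Wahl's characterisation of projective space \cite{Wa83}. Their leaves on the limit fibre are rational curves of degree at most two with respect to the twist. A leaf of degree one deforms to a leaf in the nearby fibres. A leaf of degree two moves in a family which does not split, provided that the twist has square zero. These two statements replace bend-and-break.

We do not decide which bundles $V$ in (2) actually occur. For $r\geq 3$ this contains the question of Koll\'ar and Peskine whether the trivial bundle of rank two has a non-trivial degeneration, see \cite{Ku12}.

\section{Twisted vector fields and rational curves}\label{fields}
\begin{notation}
We write line bundles additively, and call them \emph{effective} if they have a non-zero section. By $\bP(E)$ we denote the bundle of one-dimensional quotients. When studying a fibre $X_0$, we shrink $\Delta$ around $0$ without further notice.
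\end{notation}

The following known results are used throughout.

\begin{fact}\label{facts}
Let $\pi:\sX\to\Delta$ be a family.
\begin{enumerate}
\item[(a)] \emph{(Grauert)} For a vector bundle $V$ on $\sX$, the sheaf $\pi_*V$ is free, and a basis restricts to linearly independent sections on every fibre. Its rank equals $h^0(X_t,V)$ for all $t$ outside a discrete set.
\item[(b)] \emph{(Kodaira \cite{Kod63})} If $X_0$ is a $\bP_s$-bundle over a manifold $W_0$, then this structure extends, near $t=0$, to a $\bP_s$-bundle $\sX\to\sW$ over a family $\sW\to\Delta$.
\item[(c)] \emph{(Siu \cite{Siu89})} If one fibre of $\pi$ is $\bP_s$, then all fibres are.
\end{enumerate}
\end{fact}

A rational curve $C$ in a compact complex manifold $X$ is \emph{free} if the pullback of $T_X$ to its normalisation is globally generated. Every rational curve through a very general point is free; the proof of \cite[II.3.11]{Ko96} does not use projectivity. If $C$ is free, then $-K_X\cdot C\geq 2$. Moreover $D\cdot C\geq 0$ for all effective $D$, since the deformations of $C$ cover an open set.

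\begin{definition}
A \emph{twisted vector field} on $X$ is a non-zero homomorphism $\eta:M\to T_X$, where $M$ is a line bundle. A \emph{rational leaf} of $\eta$ is an irreducible rational curve which is tangent to $\eta$ and not contained in its zero set.
\end{definition}

Let $f:\bP_1\to X$ be the normalisation of a rational leaf. The local flows of $\eta$ lift to the normalisation, so there is a non-zero map $s:f^*M\to T_{\bP_1}$ with
\begin{equation}\label{leaf}
df\circ s=f^*\eta. \tag{$\star$}
\end{equation}

\begin{remark}\label{ode}
Suppose that a non-constant map $f:\bP_1\to X$ satisfies \eqref{leaf} and that $s(u)\neq 0$. Then $\eta(f(u))\neq 0$. Indeed, in a suitable coordinate at $u$, the map $f$ is an integral curve of a local vector field representing $\eta$, and an integral curve through a zero is constant.
\end{remark}

\begin{lemma}\label{leaves}
Let $X$ be a Moishezon manifold and $\eta:M\to T_X$ a twisted vector field with $M$ effective and non-trivial. Then $\eta$ has a free rational leaf $C$, and $0\leq M\cdot C\leq 2$. If $M\cdot C=2$, then $C$ has a neighbourhood $\bP_1\times(\text{ball})$ whose fibres $\bP_1$ are leaves; in particular $-K_X\cdot C=2$.
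\end{lemma}
\begin{proof}
Let $\mu:X'\to X$ be a modification with $X'$ smooth and projective, and let $\mathcal G$ be the foliation induced by $\eta$ on $X'$. Then $\mu_*K_{\mathcal G}=-(M+Z)$, where $Z$ is the divisor of zeros of $\eta$. Since $M+Z$ is represented by a non-zero effective divisor, $K_{\mathcal G}$ is not pseudo-effective. By \cite{Bru06}, a foliation by curves on a compact K\"ahler manifold with this property is a foliation by rational curves. Let $C$ be the leaf through a very general point of $X$. It is free, and \eqref{leaf} gives $M\cdot C\leq 2$.

If $M\cdot C=2$, then $s$ is an isomorphism. By Remark \ref{ode}, $\eta$ has no zero on $C$. So $C\simeq\bP_1$ is a compact simply connected leaf of a regular foliation, and Reeb's stability theorem gives the required neighbourhood.
\end{proof}

For leaves of degree one we use a dimension count.

\begin{lemma}\label{deform}
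Let $\sX\to\Delta$ be a family, $M$ a line bundle on $\sX$ and $\eta:M\to T_{\sX/\Delta}$ a homomorphism. Suppose that $\eta|_{X_0}$ has a free rational leaf $C$ with $M\cdot C=1$. Then for all small $t$, the field $\eta|_{X_t}$ has a rational leaf which is homologous to $C$ in $\sX$.
\end{lemma}
\begin{proof}
Put $n=\dim X_0$ and $e=-K_{X_0}\cdot C$. Let $(f_0,s_0)$ be a solution of \eqref{leaf} belonging to $C$. As $C$ is free, we have $H^1(f_0^*T_\sX)=0$. Hence $\Hom(\bP_1,\sX)$ is smooth of dimension $e+n+1$ at $f_0$. The pairs $(f,s)$ with $f$ near $f_0$ and $s\in\Hom(f^*M,T_{\bP_1})\simeq\bC^2$ therefore form a manifold $H$ of dimension $e+n+3$. Each $f$ maps into a single fibre, so $t$ is a holomorphic function on $H$.

Since $C$ is free and $M\cdot C=1$, we also have $H^1(f_0^*(T_{\sX/\Delta}\otimes M^{*}))=0$. The spaces
\[
H^0\bigl(\bP_1,f^*(T_{\sX/\Delta}\otimes M^{*})\bigr)
\]
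thus form a vector bundle of rank $e$ on $H$. Let $I\subset H$ be the zero set of its section $(f,s)\mapsto f^*\eta-df\circ s$. At $(f_0,s_0)$ we have
\[
\dim I\geq n+3 .
\]

We now bound $I_0=I\cap\{t=0\}$ near this point. Fix $u\in\bP_1$ with $\eta(f_0(u))\neq 0$. For $(f,s)\in I_0$, the curve $f(\bP_1)$ is the leaf through $f(u)$. The map $f$ is birational onto it, because $\deg f^*M=1$. So the point $f(u)\in X_0$ determines $f$ up to an automorphism of $\bP_1$ fixing $u$, and $f$ determines $s$. Hence $\dim I_0\leq n+2$.

It follows that $t$ is non-constant on a branch of $I$ at $(f_0,s_0)$, and so takes all small values there. The corresponding curves $f(\bP_1)$ are the required leaves.
\end{proof}

For leaves of degree two we must exclude splitting. Frantzen and Peternell \cite{FP10} do this for contact threefolds by restricting to a Moishezon surface. We also pass to a surface, where we use the negativity of exceptional curves.

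\begin{proposition}\label{nonsplit}
Let $X$ be a Moishezon manifold and $\xi:M\to T_X$ a twisted vector field with $c_1(M)^2=0$ in $H^4(X,\bQ)$. Suppose that $\xi$ has a rational leaf $C$ with $M\cdot C=2$. Then $\xi$ has no zeros, and all its leaves are smooth rational curves.
\end{proposition}
\begin{proof}
As in Lemma \ref{leaves}, $\xi$ has no zero on $C$, and the cycles near $C$ are leaves which fill a neighbourhood of $C$. The component of the cycle space through $[C]$ is compact and Moishezon \cite{Ca80}, so its members cover $X$.

Fix $z\in X\setminus C$. We join $[C]$ to a cycle through $z$ by an irreducible compact curve in this component, and apply semistable reduction to the graph. We obtain a smooth projective surface $\Sigma$, a fibration $\Sigma\to T$ over a smooth curve with reduced fibres and general fibre $\bP_1$, and a holomorphic map $g:\Sigma\to X$. The image of $g$ contains $z$, and $g$ maps the general fibre isomorphically onto a leaf.

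Since $g^*M$ has degree two on the fibres, no fibre is contracted by $g$. In each fibre we select one component which is not contracted by $g$. As the fibres are connected, we can arrange that $z\in g(R)$ for one selected component $R$. All components have multiplicity one, so the remaining ones can be blown down successively. This gives a birational morphism
\[
c:\Sigma\to\Sigma'
\]
onto a $\bP_1$-bundle $\Sigma'$ over $T$. Let $M'$ be the line bundle on $\Sigma'$ which agrees with $g^*M$ where $c$ is an isomorphism. Then $g^*M=c^*M'+G$ with a $c$-exceptional divisor $G$, not necessarily effective.

The equation $dg\circ s=g^*\xi$ defines a non-zero meromorphic map $s:M'\to T_{\Sigma'/T}$. At the general point of a selected component, $\Sigma\to T$ is a submersion and $dg$ is injective in the fibre direction. Hence $s$ is holomorphic there. It is also holomorphic along the general fibre. So $s$ has no polar divisor and is holomorphic on $\Sigma'$. Both line bundles have degree two on the fibres, so the divisor of $s$ consists of $k\geq 0$ fibres. Since $K_{\Sigma'/T}^2=0$, we get $(M')^2=-4k$, and therefore
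\[
0=(g^*M)^2=-4k+G^2 .
\]
The intersection form on $c$-exceptional divisors is negative definite. Thus $k=0$ and $G=0$.

Now $c$ maps $R$ isomorphically onto a fibre of $\Sigma'$, and $g^*M=c^*M'$. Hence $s$ restricts to an isomorphism $g^*M|_R\to T_R$ satisfying \eqref{leaf}. By Remark \ref{ode}, $\xi$ has no zero on $g(R)$. So $\xi(z)\neq 0$, and the leaf through $z$ is the smooth rational curve $g(R)$.
\end{proof}

\begin{corollary}\label{ruling}
Let $\sX\to\Delta$ be a family and $\xi:M\to T_{\sX/\Delta}$ a homomorphism whose restriction to $X_0$ satisfies the assumptions of Proposition \ref{nonsplit}. Then near $t=0$ the leaves of $\xi$ are the fibres of a $\bP_1$-bundle $\sX\to\sW$ over a family $\sW\to\Delta$.
\end{corollary}
\begin{proof}
The foliation is regular near $X_0$. Apply Reeb's stability theorem in $\sX$ to the leaves in $X_0$.
\end{proof}

\section{Fibrations over a family of curves}
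We next show that it is enough to extend the bundle projection to the limit fibre.

\begin{proposition}\label{fibration}
Let $\sX\to\Delta$ be a family, $\sB\to\Delta$ a family of curves, and $f:\sX\to\sB$ a surjective holomorphic map over $\Delta$. If $X_t\to B_t$ is a $\bP_r$-bundle for one $t$, then $f$ is a $\bP_r$-bundle.
\end{proposition}
\begin{proof}
The critical values of $f$ form an analytic subset of $\sB$. It meets each $B_t$ in the finite set of critical values of $X_t\to B_t$, and it misses one $B_t$. Its image in $\Delta$ is analytic, so it is discrete. Over the complement all fibres are $\bP_r$, by Fact \ref{facts}(c). Every fibre of $f$ is a divisor in some $X_t$ and hence has dimension $r$. We conclude by Lemma \ref{purity} below.
\end{proof}

\begin{lemma}\label{purity}
Let $f:Y\to B$ be a proper holomorphic map from a connected manifold onto a two-dimensional ball, and let $b\in B$. Assume that $f$ is a $\bP_r$-bundle over $B\setminus\{b\}$ and that $\dim f^{-1}(b)=r$. Then $f$ is a $\bP_r$-bundle.
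\end{lemma}
\begin{proof}
Let $\mathfrak g=f_*(\ker df)$, a coherent sheaf of $\sO_B$-Lie algebras. Vector fields extend across $f^{-1}(b)$, which has codimension two. So $\mathfrak g$ is reflexive, and hence locally free since $\dim B=2$. The discriminant of its Killing form has no zero on $B\setminus\{b\}$, and therefore none on $B$. Semisimple Lie algebras are rigid, so after shrinking $B$ we have $\mathfrak g\simeq\sO_B\otimes\mathfrak{sl}_{r+1}$.

The constant sections are complete vector fields, because $f$ is proper. They integrate to an action of $G=\mathrm{SL}_{r+1}(\bC)$ on $Y$ over $B$. Every fibre over $B\setminus\{b\}$ is isomorphic to $G/P\simeq\bP_r$, for a fixed maximal parabolic subgroup $P$. The $P$-fixed points in these fibres form a section over $B\setminus\{b\}$.

Let $\lambda\simeq\bC^*$ be the connected centre of a Levi subgroup of $P$. Its fixed locus in $Y$ is a closed submanifold. Let $Z$ be the connected component containing the section. Then $Z$ is a smooth surface in which the section is dense, so $P$ fixes $Z$ pointwise. The weights of $\lambda$ on $T_{Y,z}$ do not depend on $z\in Z$: two are zero, and the other $r$ are equal and non-zero. In particular their sum is non-zero. As $G$ has no non-trivial character, no point $z\in Z$ is fixed by $G$. So the stabiliser of every $z\in Z$ is exactly $P$.

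Since $P$ is its own normaliser, the map
\[
G/P\times Z\to Y,\qquad (gP,z)\mapsto gz,
\]
is injective. It is proper with dense image, hence biholomorphic. Finally, $\dim f^{-1}(b)=r$ shows that the modification $Z\to B$ is finite, and so an isomorphism.
\end{proof}

\section{The case of an irrational base curve}
In this section we fix $g\geq 1$ and $r\geq 2$. The projection will be given by the Albanese map.

\begin{proposition}\label{albanese}
Let $\pi:\sX\to\Delta$ be a family. Suppose that $X_t$ is a $\bP_r$-bundle over a curve of genus $g$ for all $t$ in an open set $U$ with $0\in\overline U$. Then so is $X_0$.
\end{proposition}
\begin{proof}
The sheaf $\pi_*\Omega^1_{\sX/\Delta}$ has rank $g$. Let $\omega_1,\dots,\omega_g$ be a basis. These forms are linearly independent on every fibre. They are closed on the fibres over $U$, hence on all fibres.

On each $X_t$, the classes of the $\omega_i$ and $\overline\omega_i$ in $H^1(X_t,\bC)$ are linearly independent. Indeed, if a linear combination equals $du$, then $u$ is pluriharmonic and thus constant. Since $b_1(X_t)=2g$, the periods of the $\omega_i$ form a lattice in $\bC^g$. Integration, starting from a section of $\pi$, gives a holomorphic map $\sX\to\sA$ to a family of complex tori. Over $U$ this is the Albanese map.

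Let $f:\sX\to\sB$ be its Stein factorisation. Then $\sB$ is a normal surface, proper and flat over $\Delta$, and over $U$ the map $f$ is the bundle projection. The fibre $B_0=f(X_0)$ is irreducible. It is also reduced: if a local function $h$ vanishes on it, then $(h\circ f)/t$ is holomorphic and descends to $\sB$. By flatness, $B_0$ has arithmetic genus $g$. The forms $\omega_i|_{X_0}$ are pulled back from the torus through the normalisation of $B_0$, so the geometric genus is at least $g$. Hence $B_0$ is smooth of genus $g$, and Proposition \ref{fibration} applies.
\end{proof}

By Fact \ref{facts}(b) and Proposition \ref{albanese}, being a $\bP_r$-bundle over a curve of genus $g$ is an open and closed condition in every family. For $r\geq 2$ such a bundle structure is unique, since $\bP_r$ has no non-constant map to a curve. The degree of the underlying vector bundle is defined modulo $r+1$, and it is locally constant by Fact \ref{facts}(b). We have proved:

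\begin{theorem}\label{irrational}
Let $E$ be a vector bundle of rank $r+1\geq 3$ on a curve of genus $g\geq 1$. Then every global deformation of $\bP(E)$ is of the form $\bP(E')$, with $E'$ of the same rank and degree on a curve of genus $g$.
\end{theorem}

\section{The case of a rational base curve}
Again let $r\geq 2$. Two kinds of manifolds have to be considered.

First, a $\bP_r$-bundle over $\bP_1$ can be written as $X=\bP(E)$ with $b=\deg E\in\{0,\dots,r\}$. Let $F$ be the class of a fibre and $L=\sO_{\bP(E)}(1)$. Then
\begin{equation}\label{canonical}
-K_X=(r+1)L+(2-b)F. \tag{$\star\star$}
\end{equation}

Second, let $\sP$ be the class of manifolds $X=\bP(V)$, where $V$ has rank two on $\bP_r$ and $c_1(V)=c_2(V)=0$. Here we put $F=\sO_{\bP(V)}(1)$ and let $L$ be the pullback of the hyperplane class. Then \eqref{canonical} holds with $b=0$. By the relation $F^2-c_1(V)F+c_2(V)=0$, a $\bP_1$-bundle over $\bP_r$ belongs to $\sP$ if and only if it carries an integral class of square zero which has degree one on the fibres.

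In both cases $H^2(X,\bZ)=\bZ F\oplus\bZ L$. The classes $L^2$ and $LF$ are linearly independent, so $\pm F$ are the only primitive classes of square zero.

\begin{lemma}\label{dichotomy}
Let $X=\bP(V)$ belong to $\sP$. Then either $V$ is trivial or $F-L$ is effective. In particular, $F$ is effective and $-K_X$ is big.
\end{lemma}
\begin{proof}
A stable bundle of rank two on $\bP_r$ satisfies $c_1^2<4c_2$ \cite{Ba77}. So $V$ is not stable and has a non-zero section. If $H^0(V(-1))=0$, this section does not vanish along a divisor. Since $c_2(V)=0$, it then vanishes nowhere, and $V$ is trivial. For the last claim, note that $F+mL$ is ample for large $m$ and that $-mK_X=(r+1)(F+mL)+(2m-r-1)F$.
\end{proof}

Now let $\pi:\sX\to\Delta$ be a family. Let $U$ be the set of all $t$ such that $X_t$ is a $\bP_r$-bundle over $\bP_1$ or belongs to $\sP$. By Fact \ref{facts}(b), $U$ is open. We assume that $0\in\overline U$ and have to show that $0\in U$.

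\begin{lemma}\label{moishezon}
All fibres $X_t$ are Moishezon, and $\Pic(\sX)=H^2(\sX,\bZ)=\Pic(X_t)$.
\end{lemma}
\begin{proof}
For $t\in U$ the bundle $-K_{X_t}$ is big, either by Lemma \ref{dichotomy} or because $X_t$ is toric. Applying Fact \ref{facts}(a) to all multiples of $-K_{\sX}$, we see that $-K_{X_t}$ is big for every $t$. So all fibres are Moishezon and admit a Hodge decomposition. By semicontinuity the Hodge numbers are then constant. Hence $H^1(\sO)=H^2(\sO)=0$ on all fibres and on $\sX$, and the exponential sequence gives the claim.
\end{proof}

We choose a sequence $t_k\to 0$ in $U$ which avoids the exceptional sets of Fact \ref{facts}(a) for the countably many bundles $M$ and $T_{\sX/\Delta}\otimes M$ with $M\in\Pic(\sX)$. If one of these bundles has a non-zero section on $X_{t_k}$, then it has a section on $\sX$ which does not vanish identically on any fibre.

After passing to a subsequence, the class $F\in H^2(\sX,\bZ)$ defined by $X_{t_k}$ is independent of $k$. By \eqref{canonical}, so are $b$ and $L$. Both $F$ and $L$ are effective on $X_0$.

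\begin{lemma}\label{pencil}
Assume that the $X_{t_k}$ are $\bP_r$-bundles over $\bP_1$, and that $X_0$ contains a free rational curve $C$ with $F\cdot C=0$. Then $X_0$ is a $\bP_r$-bundle over $\bP_1$.
\end{lemma}
\begin{proof}
Let $s_0,s_1$ be a basis of $\pi_*F$. These sections have no common zero on $X_{t_k}$. The image of their common zero set in $\Delta$ is therefore discrete, and we may assume that this zero set lies in $X_0$.

Suppose that it is not empty. Its components have codimension at most two in $\sX$, so it contains a prime divisor $N$ of $X_0$. Write the divisor of $s_0|_{X_0}$ as $N+D$. Since $C$ is free and $F\cdot C=0$, we have $N\cdot C=D\cdot C=0$. By \eqref{canonical}, $L\cdot C\neq 0$. Hence $N\sim aF$ and $D\sim(1-a)F$ for some integer $a$. As $F$ is effective and $N\neq 0$, this forces $a=1$ and $D=0$. For the same reason $N$ is the divisor of $s_1|_{X_0}$. This contradicts the linear independence of $s_0$ and $s_1$ on $X_0$.

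So $s_0,s_1$ define a surjective holomorphic map $\sX\to\bP_1\times\Delta$, which is the bundle projection on $X_{t_k}$. Now apply Proposition \ref{fibration}.
\end{proof}

\begin{proposition}\label{closed}
The fibre $X_0$ is a $\bP_r$-bundle over $\bP_1$ or belongs to $\sP$.
\end{proposition}
\begin{proof}
Note that $\bP_1\times\bP_r$ belongs to $\sP$. After passing to a subsequence we are therefore in one of the following two cases.

(1) \, \emph{Each $X_{t_k}$ is of the form $\bP(E_k)$ with $E_k$ a non-trivial bundle of degree $b$ on $\bP_1$.}

Since $0\leq b\leq r$, the bundle $E_k$ has a summand of positive degree and a summand of degree at most zero. The first shows that $L-F$ is effective. The second shows, by the relative Euler sequence, that
\[
H^0(X_{t_k},T_{X_{t_k}/\bP_1}\otimes L^*)=H^0(\bP_1,E_k^*)\neq 0 .
\]
We obtain a homomorphism $\eta:L\to T_{\sX/\Delta}$ which is non-zero on $X_0$. On $X_{t_k}$ it is tangent to the fibres over $\bP_1$, because $2F-L$ has no sections there.

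Let $C\subset X_0$ be a free rational leaf of $\eta$, as in Lemma \ref{leaves}, and put $\alpha=L\cdot C$ and $\beta=F\cdot C$. Since $F$ and $L-F$ are effective on $X_0$, we have $0\leq\beta\leq\alpha\leq 2$. By \eqref{canonical},
\[
-K_{X_0}\cdot C=(r+1-b)\alpha+b(\alpha-\beta)+2\beta .
\]
This number is positive, so $\alpha\neq 0$. If $\alpha=2$, then it equals $2r+2$ for $\beta=0$ and is at least $4$ for $\beta\geq 1$, contradicting Lemma \ref{leaves}. Hence $\alpha=1$.

By Lemma \ref{deform}, $C$ is homologous to a leaf in $X_{t_k}$ for large $k$. This leaf lies in a fibre over $\bP_1$, so $\beta=0$. We conclude by Lemma \ref{pencil}.

(2) \, \emph{Each $X_{t_k}=\bP(V_k)$ belongs to $\sP$.}

Here $T_{X_{t_k}/\bP_r}\simeq 2F$, so there is a homomorphism $\xi:2F\to T_{\sX/\Delta}$ which is non-zero on $X_0$. On $X_{t_k}$ it is tangent to the fibres over $\bP_r$, because $F$ is positive on them. Let $C\subset X_0$ be a free rational leaf of $\xi$. By Lemma \ref{leaves}, $F\cdot C$ is $0$ or $1$.

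(2a) \, Suppose that $F\cdot C=0$. Then $L\cdot C>0$, so $F-L$ is not effective. By Lemma \ref{dichotomy}, $X_{t_k}=\bP_1\times\bP_r$, and Lemma \ref{pencil} applies.

(2b) \, Suppose that $F\cdot C=1$. Since $F^2=0$, Corollary \ref{ruling} gives a $\bP_1$-bundle $\sX\to\sW$ with $W_{t_k}\simeq\bP_r$ for large $k$. By Fact \ref{facts}(c), $W_0\simeq\bP_r$. The class $F$ has square zero and degree one on the fibres of $X_0\to W_0$. So $X_0$ belongs to $\sP$.
\end{proof}

Thus $U$ is open and closed in every family. The number $b$ is an invariant of the fibre, even when the fibre is of both kinds. Indeed, $F$ is the only primitive effective class of square zero, and $b$ is then determined by \eqref{canonical}. By Fact \ref{facts}(b), $b$ is locally constant on $U$. This gives

\begin{theorem}\label{rational}
Let $E$ be a vector bundle of rank $r+1\geq 3$ and degree $d$ on $\bP_1$, and let $X$ be a global deformation of $\bP(E)$. Then either $X\simeq\bP(E')$ with $E'$ of rank $r+1$ and degree $d$ on $\bP_1$, or $r+1$ divides $d$ and $X$ belongs to $\sP$.
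\end{theorem}

\section{The case of a product of lines}
In this section $\pi:\sX\to\Delta$ is a family with $X_t\simeq(\bP_1)^n$ for all $t\neq 0$, where $n\geq 2$. As in Lemma \ref{moishezon}, $X_0$ is Moishezon. Moreover $\Pic(\sX)=\Pic(X_0)$ has a basis $F_1,\dots,F_n$ which restricts to the standard basis on $X_t$ for $t\neq 0$. Let $\ell_1,\dots,\ell_n$ be the dual basis of $H_2(\sX,\bZ)$, given by the $n$ rulings.

By Fact \ref{facts}(a) there are homomorphisms $\xi_j:2F_j\to T_{\sX/\Delta}$ which are non-zero on $X_0$. For $t\neq 0$, $\xi_j$ is tangent to the $j$-th ruling. Let $C_j\subset X_0$ be a free rational leaf of $\xi_j$. By Lemma \ref{leaves}, $F_j\cdot C_j$ is $0$ or $1$.

The common zero scheme of a basis of $\pi_*F_k$ is supported in $X_0$. It is empty or of pure codimension two in $\sX$, so its cycle is an effective divisor $N_k$ on $X_0$, possibly zero.

\begin{lemma}\label{negative}
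For $k\neq j$ we have $N_k\cdot\ell_j\leq 0$. The inequality is strict if $F_k\cdot C_j>0$.
\end{lemma}
\begin{proof}
Choose $x\in C_j$ with $\xi_j(x)\neq 0$ and a section $\sigma$ of $\pi$ through $x$. For each $m\neq j$, choose a basis $s_m,s_m'$ of $\pi_*F_m$ such that $s'_m$ vanishes along $\sigma$. For $t\neq 0$, the sections $s'_m$ cut out in $X_t$ the line of the $j$-th ruling through $\sigma(t)$. The closure of the union of these lines is therefore an irreducible analytic surface. It contains $x$ and is invariant under $\xi_j$, so it contains $C_j$.

Let $g:\Sigma\to\sX$ be a resolution of this surface, and let $\Sigma_0$ be the fibre of $\Sigma$ over $0$. Then $g^*s'_k=0$, and so the divisor $D$ of $g^*s_k$ is supported in $\Sigma_0$.

Let $\tau\in H^2(\sX,\sX\setminus X_0)$ be the Thom class of $X_0$. The Euler class of $F_k\oplus F_k$, localised by the section $(s_k,s'_k)$, is
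\[
c_1(N_k)\cup\tau\in H^4(\sX,\sX\setminus X_0),
\]
where we identify $H^2(X_0)$ with $H^2(\sX)$. Its pullback to $\Sigma$ has degree $N_k\cdot g_*\Sigma_0=N_k\cdot\ell_j$. On the other hand, this pullback is the Euler class localised by $(g^*s_k,0)$, which has degree $D\cdot g^*F_k=D^2$. Hence
\[
N_k\cdot\ell_j=D^2 .
\]
By Zariski's lemma, $D^2\leq 0$, with equality only if $D$ is a rational multiple of $\Sigma_0$. In that case $F_k$ has degree zero on all components of $g(\Sigma_0)$, in particular on $C_j$.
\end{proof}

\begin{proposition}\label{survive}
There is an index $j$ with $F_j\cdot C_j=1$.
\end{proposition}
\begin{proof}
Write $k\to m$ if $k\neq m$ and $N_k\cdot\ell_m<0$. Let $C\subset X_0$ be a free rational curve with $F_k\cdot C=0$. Then
\[
0\leq N_k\cdot C=\sum_{m\neq k}(N_k\cdot\ell_m)(F_m\cdot C),
\]
and by Lemma \ref{negative} no term of the sum is positive. So $F_k\cdot C=0$ and $k\to m$ together imply $F_m\cdot C=0$.

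Suppose now that $F_j\cdot C_j=0$ for all $j$. Since $-K_{X_0}\cdot C_j>0$, there is an index $\kappa(j)\neq j$ with $F_{\kappa(j)}\cdot C_j>0$. By Lemma \ref{negative}, $\kappa(j)\to j$. The map $\kappa$ has a periodic point $j$, say of period $p\geq 2$, and then
\[
j=\kappa^p(j)\to\kappa^{p-1}(j)\to\dots\to\kappa(j).
\]
Following these arrows from $F_j\cdot C_j=0$, we find $F_{\kappa(j)}\cdot C_j=0$, a contradiction.
\end{proof}

Let $j$ be as in Proposition \ref{survive}. Since $F_j^2=0$, Corollary \ref{ruling} gives a $\bP_1$-bundle $\sX\to\sW$ with $W_t\simeq(\bP_1)^{n-1}$ for $t\neq 0$. The case $n=1$ being trivial, induction yields

\begin{theorem}\label{lines}
Let $\sX\to\Delta$ be a family with $X_t\simeq(\bP_1)^n$ for all $t\neq 0$. Then $X_0$ is an iterated $\bP_1$-bundle. In particular, $X_0$ is projective.
\end{theorem}

\end{document}
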